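\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\co}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hSt}{\widehat{\mathrm{St}}}
\newcommand{\GL}{\mathrm{GL}}
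\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{Gal}_{\Q_p}}
\newcommand{\twp}{{\widetilde\wp}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Ker}{Ker}

\title{Higher $\cL$-invariants for $\GL_3(\Q_p)$:\\ a short proof of local-global compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an automorphic Galois representation for a definite unitary group in three variables which is semi-stable at a $p$-adic place, with consecutive Hodge-Tate weights and $N^2\ne0$. Under mild residual hypotheses, Breuil and Ding proved that its Hecke eigenspace in the $p$-adic automorphic forms contains a unique member of an explicit family of locally analytic representations of $\GL_3(\Q_p)$, and that this member and the local Galois representation determine each other. We give a shorter proof under the same hypotheses. The study of the geometry of the ordinary Hecke algebra is replaced by a comparison of two codimensions in an $\Ext^1$ group.
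\end{abstract}

\tableofcontents

\section{Introduction and notation}

Let $p$ be a prime and $F/F^+$ a CM extension in which all places of $F^+$ above $p$ split. Let $\mathbf G$ be a unitary group over $F^+$, compact at infinity, with $\mathbf G_F\cong\GL_3$. Choose places $\twp\mid\wp\mid p$ with $F_\twp=\Q_p$, a level $U^\wp=\prod_{v\ne\wp}U_v$, and an irreducible algebraic representation $W^\wp$ of $\prod_{v\mid p,v\ne\wp}\mathbf G(F_v^+)$ over a finite extension $E$ of $\Q_p$. These data define a Banach space $\widehat S=\widehat S(U^\wp,W^\wp)$ of $p$-adic automorphic forms with an action of $\GL_3(\Q_p)$. A continuous representation $\rho:\mathrm{Gal}(\ov F/F)\to\GL_3(E)$, unramified at the split places prime to $p$ where $U_v$ is maximal, cuts out a Hecke eigenspace $\widehat S[\fm_\rho]$. The problem is to relate this eigenspace to the restriction $\rho_\twp$ of $\rho$ to a decomposition group at $\twp$.

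Let $\St$ be the smooth Steinberg representation of $\GL_3(\Q_p)$ and $v_1,v_2$ the two smooth generalized Steinberg representations. For $i=1,2$, Breuil \cite{Br} showed that there is a unique admissible locally analytic representation $\Sigma_i$ of the form
\begin{equation}\label{shape}
\vcenter{\xymatrix@R=2pt@C=20pt{
&\widetilde C_{i,2}\ar@{--}[dr]&&\widetilde C_{i,4}\ar@{--}[dr]&\\
C_{i,1}\ar@{-}[ur]\ar@{-}[dr]&&C_{i,3}\ar@{-}[ur]\ar@{-}[dr]&&C_{i,5}\\
&v_i\ar@{-}[ur]&&v_{3-i}\ar@{-}[ur]&}}
\end{equation}
Here the socle is on the left, full lines are nonsplit extensions, and dashed lines are possibly split ones. The $C_{i,j}$ and $\widetilde C_{i,j}$ are the nonsmooth irreducible constituents of principal series defined in \cite[\S4.1]{Br}. We say that $\Pi$ is \emph{in Breuil's family} if it has socle $\St$ and $\Pi/\St\cong\Sigma_1\oplus\Sigma_2$. We give a new proof of the following theorem of Breuil and Ding \cite[Thm.~1.1 and (1.2)]{BD}.

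\begin{theorem}[Corollary \ref{main}]\label{intro}
Let $p\ge5$ and let $U_v$ be maximal for $v\mid p$, $v\ne\wp$. Suppose that:
\begin{itemize}
\item the reduction $\ov\rho$ is absolutely irreducible;
\item $\widehat S[\fm_\rho]$ has nonzero locally algebraic vectors;
\item $\rho_\twp$ is semi-stable, its Hodge-Tate weights are consecutive, and $N^2\ne0$;
\item no two-dimensional subquotient of $\ov\rho_\twp$ is split.
\end{itemize}
Then $\widehat S[\fm_\rho]$ contains, up to isomorphism, exactly one representation $\Pi\otimes\chi\circ\det$ with $\Pi$ in Breuil's family and $\chi$ a locally algebraic character. The restriction map
\[
\Hom_{\GL_3(\Q_p)}\big(\Pi\otimes\chi\circ\det,\widehat S[\fm_\rho]\big)\longrightarrow
\Hom_{\GL_3(\Q_p)}\big(\St\otimes\chi\circ\det,\widehat S[\fm_\rho]\big)
\]
is bijective. The representation $\Pi\otimes\chi\circ\det$ depends only on $\rho_\twp$ and determines it. In particular $\widehat S[\fm_\rho]^\an$ determines $\rho_\twp$.
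\end{theorem}

Existence and uniqueness of $\Pi$ were first obtained in \cite{Br}, for $F^+=\Q$ and under a multiplicity hypothesis, with no link to $\rho_\twp$. The proof in \cite{BD} is the only one we know of the full statement. It has been complemented in \cite{BD2} and \cite{Q1}. The simple $\cL$-invariants, which see the two-dimensional subquotients of $\rho_\twp$, are treated for more general groups in \cite{Di,Ge,GR,BGW}. For recent work on higher invariants for $\GL_n$, see \cite{Q2,He}.

We keep the framework of \cite{BD}. One passes to the ordinary part $X$ of $\widehat S$ for a maximal parabolic subgroup, applies the $p$-adic Langlands correspondence for $\GL_2(\Q_p)$, and induces back. Let $\pi$ be the Banach representation attached to the two-dimensional quotient of $\rho_\twp$. Up to twist its socle is the continuous Steinberg representation $\hSt_2$. Tate duality turns $\rho_\twp$ into a linear form $\ell$ on $\Ext^1(\hSt_2,\pi)$, as in the formula of Greenberg and Stevens \cite{GS}. The main point is to show that every embedding $\pi\to X[\fm_\rho]$ extends along every class in $\Ker\ell$.

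Breuil and Ding produce these extensions from tangent vectors to the Hecke algebra of $X$. To have enough tangent vectors, they bound its dimension from below, using an ordinary eigenvariety and Chenevier's infinite fern \cite{Ch2}. To turn tangent vectors into extensions, they compare $X$ with a universal deformation and prove that the multiplicity module is locally free. This uses multiplicity one and the constancy of tame multiplicities in families.

We argue in the opposite direction. Let $H$ be the multiplicity space of the Steinberg representation in $\widehat S[\fm_\rho]$. After fixing the central character, consider the obstruction map
\[
\Ext^1(\hSt_2,\pi)\otimes H\longrightarrow\Ext^1(\hSt_2,X)[\fm_\rho].
\]
Its kernel has two properties.
\begin{enumerate}
\item[(i)] It has codimension at most $\dim H$. Indeed $X$ is injective over $\GL_2(\Z_p)$, so the target is bounded by a smooth $\Ext^1$ (Proposition \ref{bound}).
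\item[(ii)] It is contained in $\Ker\ell\otimes H$. Indeed the Galois action on Colmez's functor of $X$ factors through an algebra over which the rank two Galois module carried by the Hecke algebra is projective (\S\ref{galois}).
\end{enumerate}
So the kernel equals $\Ker\ell\otimes H$. The same count, one step earlier, embeds $\pi\otimes H$ in $X[\fm_\rho]$. We never need the dimension of a Hecke algebra, the freeness of a Hecke module, or the value of a multiplicity. A second dimension count (Proposition \ref{induction}) removes the need to match trianguline deformations on the two sides of the correspondence for $\GL_2(\Q_p)$, which takes up \S3.2 and the appendix of \cite{BD}.

No result of \cite{BD} is used, and from \cite{Br} we use only the local Theorem \ref{breuil}. The other results we quote are stated in Theorem \ref{gl2} and in \S\S\ref{OS}, \ref{ord}, \ref{setup} and \ref{nonsmooth}. Two of them do not appear in \cite{BD}: a resolution of Kohlhaase and Schraen and a computation of Hauseux. They stand in for the global arguments of \cite[\S6]{Br} and for some locally analytic $\Ext$ computations.

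Several ideas are borrowed. Bounding extensions by means of smooth vectors goes back to \cite{Br}, and underlies the automorphic $\cL$-invariants of \cite{Ge}. Combining the density of locally algebraic vectors with \cite{BB} is Emerton's method \cite{Em3}. That it suffices to propagate \emph{identities} in this way is an idea found in \cite{Pan,Pa}; see \cite{Iv} for a recent use with ordinary parts, and \cite{EP} for density with a prescribed type. The idempotent argument in Lemma \ref{projective} is in the spirit of \cite{BC}, and \S\ref{nonsmooth} follows \cite{KS} and \cite{Ta}. What is new, to our knowledge, is the combination of (i) and (ii).

\medskip\noindent\textbf{Notation.}
Let $\co$ be the ring of integers of $E$ and $\varpi$ a uniformizer. Class field theory sends $p$ to a geometric Frobenius. The cyclotomic character $\varepsilon(z)=z|z|$ has Hodge-Tate weight $1$ and reduction $\omega$. We write $H^n(\cdot)$ for the continuous cohomology of $\Gal$, and $E[\epsilon]$ for the dual numbers.

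Put $G=\PGL_3(\Q_p)$, with upper triangular Borel subgroup $B=TN$. Let $P_1,P_2$ be the standard parabolic subgroups of types $(2,1)$ and $(1,2)$. Bars denote opposite subgroups. Put $P=P_2$ and identify its Levi subgroup $L$ with $\GL_2(\Q_p)$ by $g\mapsto\mathrm{diag}(1,g)$. We write $\Ind$, $(\Ind\cdot)^\an$, $(\Ind\cdot)^\infty$ for continuous, locally analytic and smooth unnormalized induction. Thus $v_i=(\Ind_{\ov P_i}^G1)^\infty/1$. The continuous versions $\widehat v_i,\hSt,\hSt_2$ of $v_i,\St,\St_2$ are topologically irreducible, and $\hSt_2$ is the universal unitary completion of the smooth Steinberg representation $\St_2$ of $L$. We set $\St^\an=(\hSt)^\an$ and
\[
\kappa=1\otimes\varepsilon^{-1}\otimes\varepsilon,\qquad I=\Ind_{\ov B\cap L}^L\kappa,\qquad J=\Ind_{\ov B}^G\kappa=\Ind_{\ov P}^GI.
\]

A \emph{Banach representation} is always admissible and unitary. The functor $Y\mapsto Y^\an$ is exact and $Y^\an$ is dense in $Y$ \cite[Thm.~7.1]{ST}. Extension groups are Yoneda groups among Banach representations or among admissible locally analytic representations, according to the arguments. The middle term of a class $c\in\Ext^1(Z,Y)$ is denoted $Y_c$.

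Let $R=MN_R$ be a standard parabolic subgroup and $N_R^0=N_R(\Z_p)$. An element $t\in M$ with $tN_R^0t^{-1}\subseteq N_R^0$ acts on $N_R^0$-invariant vectors by $h_t=\sum_{n\in N_R^0/tN_R^0t^{-1}}nt$. For $y$ in a representation of $M$, let $\phi_y$ be the function in the induction from $\ov R$ that is supported on $\ov RN_R^0$ and equals $y$ on $N_R^0$. Then $h_t\phi_y=\phi_{ty}$.

\section{$\cL$-invariants and $\GL_2(\Q_p)$}

This section attaches to a three-dimensional Galois representation some linear forms on extension groups of $L=\GL_2(\Q_p)$.

\subsection{The $p$-adic Langlands correspondence}

Colmez's functor $\bV$ is an exact $\co$-linear functor from smooth admissible $\co[L]$-modules of finite length to finite $\co[\Gal]$-modules. It commutes with twists by characters, including characters with values in Artinian rings. See \cite[\S IV]{Co1}, and \cite[\S3.2]{Em3} for the version without central character.

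Call a Banach representation $Y$ \emph{residually finite} if $Y^0/\varpi$ has finite length, where $Y^0$ is an invariant unit ball. In that case $\bV(Y^0)=\varprojlim\bV(Y^0/\varpi^n)$ is finite free over $\co$, with reductions $\bV(Y^0/\varpi^n)$, and one puts $\bV(Y)=\bV(Y^0)[1/p]$. We normalize $\bV$ so that $\bV(\Ind_{\ov B\cap L}^L\delta\otimes\delta')=\delta$. It kills the trivial representation.

\begin{theorem}\label{gl2}
\textup{(1) (\cite{BB}, \cite[Prop.~2.2.1]{BE}, \cite{Co1}.)} Let $a\ge b$ be integers and $\eta,\eta'$ smooth characters with $\eta/\eta'$ ramified. Let $\varrho$ be de Rham with Hodge-Tate weights $(a,b-1)$ and Weil-Deligne representation $\eta\oplus\eta'|\cdot|^{-1}$. Then the universal unitary completion $\widehat Y$ of
\[
Y=(\Ind_{\ov B\cap L}^L\eta\otimes\eta')^\infty\otimes\mathrm{Sym}^{a-b}\otimes{\det}^b
\]
is a residually finite Banach representation, and $\bV(\widehat Y)$ embeds in $\varrho$.

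\textup{(2) (\cite{Co1,Co2,LXZ}.)} Let $\varrho$ be a noncrystalline extension of $\varepsilon^{-1}$ by $1$. There is a Banach representation $\pi(\varrho)$ with trivial central character and $\bV(\pi(\varrho))=\varrho$. It is uniserial, with constituents $\hSt_2,1,I$ starting from the socle.

\textup{(3) (\cite{Ki}; see also \cite[Thm.~3.3.13]{Em3}.)} For $\varrho$ as in \textup{(2)}, every deformation $\widetilde\varrho$ of $\varrho$ to $E[\epsilon]$ is the image under $\bV$ of a self-extension of $\pi(\varrho)$ on which the centre acts by $\varepsilon\det\widetilde\varrho$.
\end{theorem}

In (1), $\bV(\widehat Y)=\varrho$ if $\varrho$ is irreducible. Otherwise $\widehat Y$ is a continuous principal series and $\bV(\widehat Y)$ is the subcharacter of $\varrho$ of weight $a$.

We use a twisted dual of $\bV$. Define $\iota:L\to L$ by $\iota(g)=\det(g)g$, which is the class in $G$ of $\mathrm{diag}(\det g^{-1},g)\in\mathrm{SL}_3(\Q_p)$. Put
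\[
\bU(Y)=\bV(\iota^*Y)^*(1),
\]
and likewise for unit balls. This functor is exact and contravariant. If the centre acts on $Y$ by $\zeta$, then $\iota^*Y=Y\otimes\zeta\circ\det$. In particular $\bU(\hSt_2)=E(1)$, $\bU(1)=0$ and $\bU(I)=E(2)$.

\subsection{The linear forms}\label{forms}

Let $r$ be a semi-stable representation of $\Gal$ with $N^2\neq0$ which is a successive extension of $1,\varepsilon^{-1},\varepsilon^{-2}$, with $1$ as a subobject. Its two-dimensional subobject $r_{12}$ and quotient $r_{23}$ are noncrystalline. Put $U=r_{23}^*$, so that
\[
0\to E(2)\to U\to E(1)\to0,\qquad 0\to U\to r^*\to E\to0.
\]
The second sequence gives a class $[r]\in H^1(U)$. Put $\pi=\pi(r_{23}(1))$, so that $\bU(\pi)=U$. Let $\pi^-\subset\pi$ be the subrepresentation of length two and let $\pi^+=\pi/\hSt_2$.

For $Y\in\{\hSt_2,\pi\}$, let $[r]_Y$ be the image of $[r]$ in $H^1(\bU(Y))$. It is nonzero, because $[r]_{\hSt_2}$ is the class of $r_{12}^*$. Put $\cE_Y=\Ext^1_L(\hSt_2,Y)$. A class $e\in\cE_Y$ gives an exact sequence $0\to E(1)\to\bU(Y_e)\to\bU(Y)\to0$. We define
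\[
\ell_{r,Y}(e)\in H^2(E(1))=E
\]
to be the image of $[r]_Y$ under its connecting map. The form $\ell_{r,\hSt_2}$ is the pull-back of $\ell_{r,\pi}$ along $\cE_{\hSt_2}\to\cE_\pi$.

\begin{lemma}\label{ell}
\textup{(1)} The form $\ell_{r,Y}$ is nonzero, and its kernel determines the line $E[r]_Y$.

\textup{(2)} We have $\dim\cE_{\hSt_2}\ge2$ and $\dim\cE_\pi\ge4$.

\textup{(3)} The linear form
\[
\ell'_r:\Ext^1_L(\pi^+,\hSt_2)\xrightarrow{\ \bU\ }\Ext^1(E(1),E(2))/E[U]\cong E
\]
is nonzero and kills the class of $\pi$.
\end{lemma}

\begin{proof}
By Tate duality, (1) follows if $\bU:\cE_Y\to\Ext^1(\bU(Y),E(1))$ is surjective. For $\psi\in\Hom(\Q_p^\times,E)$, the functor $\bU$ sends $\hSt_2\otimes(1+\psi\epsilon)\circ\det$ to $E(1)\otimes(1-3\psi\epsilon)$. This proves (1) and (2) for $Y=\hSt_2$.

Let $\widetilde U$ be a self-extension of $U$. Theorem \ref{gl2}(3) gives a self-extension $\widetilde\pi_0$ of $\pi$ with $\bV(\widetilde\pi_0)^*(1)=\widetilde U$. Its central character is $1+\psi\epsilon$, where $\psi\ne0$ exactly when $\det\widetilde U$ is nonconstant. The twist $\widetilde\pi=\widetilde\pi_0\otimes(1-\psi\epsilon/3)\circ\det$ has central character $1+\psi\epsilon/3$ and satisfies $\iota^*\widetilde\pi=\widetilde\pi_0$. Let $e\in\cE_\pi$ be its pull-back to $\hSt_2\subset\pi$. Then $\bU(e)$ is the image of $\widetilde U$ in $\Ext^1(U,E(1))$, and $e\ne0$ if $\psi\ne0$.

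The group $\Ext^2(U,E(2))$ is dual to $\Hom(E(1),U)=0$. So $\Ext^1(U,U)$ surjects onto the three-dimensional space $\Ext^1(U,E(1))$, which gives (1). Since $\dim\Ext^1(E(2),E(2))=2$ and $\dim\Ext^2(E(1),E(2))=1$, some class in $\Ext^1(U,E(2))$ has nonzero restriction to $E(2)$. Its image $\widetilde U\in\Ext^1(U,U)$ has nonconstant determinant and maps to zero in $\Ext^1(U,E(1))$. Thus $\bU$ also has a nonzero kernel on $\cE_\pi$, which gives (2).

Finally $\dim\Ext^1_L(I,1)\le1$ (Proposition \ref{hauseux}), so $\pi(\varrho)/\hSt_2\cong\pi^+$ for every $\varrho$ as in Theorem \ref{gl2}(2). The form $\ell'_r$ kills the class of $\pi(\varrho)$ exactly when $\varrho\cong r_{23}(1)$. This gives (3).
\end{proof}

\section{$\cL$-invariants for $\GL_3(\Q_p)$}

In this section we recall the structure of Breuil's family and transport the hyperplanes $\Ker\ell_{r,Y}$ to $G$ by parabolic induction.

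\subsection{Preliminaries on locally analytic representations}\label{OS}

Let $s_1,s_2$ be the simple reflections. For $w$ in the Weyl group, let $\delta_w$ be the algebraic character of $T$ of weight $w\cdot0$. Let $P_w$ be the largest standard parabolic subgroup such that $w\cdot0$ is dominant for its Levi subgroup $L_w$, and let $\Lambda_w$ be the algebraic representation of $L_w$ of this highest weight. For a smooth representation $\sigma$ of $L_w$ of finite length, let $F(w,\sigma)=\mathcal F_{\ov P_w}^G(\ov L(-w\cdot0),\sigma)$ be the representation of Orlik and Strauch \cite{OS}. It is exact in $\sigma$, irreducible if $\sigma$ is, and smooth only for $w=1$. Moreover:
\begin{enumerate}
\item[(a)] For $\eta$ smooth, $(\Ind_{\ov B}^G\delta_w\eta)^\an$ has a filtration with one graded piece $F(w',(\Ind_{\ov B\cap L_{w'}}^{L_{w'}}\eta)^\infty)$ for each $w'\ge w$. The piece with $w'=w$ is a subrepresentation.
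\item[(b)] $F(w,\sigma)$ is a subrepresentation of $(\Ind_{\ov P_w}^G\Lambda_w\otimes\sigma)^\an$ that contains the functions $\phi_y$. The quotient has no smooth constituent.
\end{enumerate}
Let $\cC$ be the category of admissible representations of $G$ of finite length whose constituents occur in the principal series of (a). It contains $\Sigma_1$ and $\Sigma_2$. If $F(w,\sigma)$ is an irreducible object of $\cC$, then $\sigma$ is a quotient of some $(\Ind_{\ov B\cap L_w}^{L_w}\eta)^\infty$, and the latter is generated by $\phi_1$. So $F(w,\sigma)$ contains a nonzero $N(\Z_p)$-fixed vector on which the $h_t$ act by $\delta_w\eta$.

We need the explicit form of only a few constituents:
\[
C_{i,1}=F(s_i,\St_2),\qquad D_i=F(s_{3-i},1),\qquad\widetilde C_{2,2}=F(s_1s_2,1),
\]
\[
C_{2,3}=F\big(s_2,(\Ind_{\ov B\cap L_{s_2}}^{L_{s_2}}1\otimes|\cdot|^{-1}\otimes|\cdot|)^\infty\big)\subset J^\an.
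\]
The representation $\widehat v_i^{\,\an}$ is an extension of $D_i$ by $v_i$. Call $F(w,\sigma)$ \emph{deep} if $w$ has length at least $2$. Apart from deep ones, the constituents of $\St^\an$ are $\St,C_{1,1},C_{2,1}$, and the only constituent of $J^\an$ is $C_{2,3}$. Each of these occurs once, and $C_{2,3}$ contains $\phi_1\in J$.

\begin{lemma}\label{nonunitary}
There is no nonzero morphism from $C_{1,1}$, $C_{2,1}$ or $\widetilde C_{2,2}$ to a Banach representation.
\end{lemma}

\begin{proof}
Let $t$ be whichever of $\mathrm{diag}(p,1,1)$ and $\mathrm{diag}(p,p,1)$ is central in $L_w$. The $\phi_y$ are eigenvectors of $h_t$ with eigenvalue $p^{-1}$ or $p^{-2}$. But $h_t$ preserves an invariant unit ball.
\end{proof}

\begin{lemma}\label{table}
Let $\tau\in\{1,v_1,v_2\}$ and let $C$ be a constituent of $(\Ind_{\ov B}^G1)^\an$ or of $J^\an$. Then $\dim\Ext^1_G(\tau,C)\le1$, and this group is zero outside the following cases:
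\[
\begin{array}{ll}
\tau=1:&C\in\{v_1,v_2,D_1,D_2\},\\
\tau=v_1:&C\in\{1,\St,C_{1,1},C_{2,3}\},\\
\tau=v_2:&C\in\{1,\St,C_{2,1}\}.
\end{array}
\]
\end{lemma}

\begin{proof}
An extension of two smooth representations is smooth, since the Lie algebra of $G$ is perfect. So for smooth $C$ this is the computation of \cite{Da,Or}.

Let $C=F(w,\sigma)$ with $w\ne1$. By (b), $\Ext^1_G(\tau,C)$ embeds in $\Ext^1_G(\tau,(\Ind_{\ov P_w}^G\Lambda_w\otimes\sigma)^\an)$. By \cite[(4.38), (4.41)]{Sch}, the latter is the degree one part of the abutment of a spectral sequence with
\[
E_2^{a,b}=\Ext^a_{L_w}\big(\tau_{\ov N_w}\otimes H_b(\ov{\mathfrak n}_w,E),\ \Lambda_w\otimes\sigma\big).
\]
Here $\ov N_w$ is the unipotent radical of $\ov P_w$ and $\ov{\mathfrak n}_w$ is its Lie algebra. The row $b=0$ vanishes, because the Lie algebra of the centre of $L_w$ acts nontrivially on $\Lambda_w$. The highest weights of $H_1(\ov{\mathfrak n}_w,E)$ are among $s_1\cdot0$ and $s_2\cdot0$, each occurring at most once. So our group is zero if $C$ is deep. Otherwise it embeds in
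\[
\Hom_{L_w}(\tau_{\ov N_w},\sigma)=\Hom_G\big(\tau,(\Ind_{\ov P_w}^G\sigma)^\infty\big).
\]
For $C=D_i$, $C_{i,1}$, $C_{2,3}$, this smooth induction has socle $1$, $v_i$, $v_1$ respectively.
\end{proof}

\subsection{Breuil's family}

Members of Breuil's family have trivial central character, because their socle is simple and occurs only once. The same holds for $\Sigma_i$, and hence for its extensions by $\St$. So we may view all of them as representations of $G$.

\begin{theorem}[{\cite[Thm.~1.2 and \S\S4.5--4.6]{Br}}]\label{breuil}
There is a unique representation $\Sigma_i$ of the form \eqref{shape}, and $\dim\Ext^1_G(\Sigma_i,\St)=3$. For a constituent $C$ of $\Sigma_i$, the space $\Ext^1_G(C,\St)$ is a line if $C\in\{C_{i,1},v_1,v_2\}$, and is zero otherwise.
\end{theorem}

The dimensions add up, so $\Ext^1_G(\cdot,\St)$ is exact on subquotients of $\Sigma_i$. Thus an extension of a subrepresentation of $\Sigma_i$ by $\St$ can be prolonged to any larger subrepresentation. The prolongation is unique if none of $C_{i,1},v_1,v_2$ is added.

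Let $S_i$ be the nonsplit extension of $C_{i,1}$ by $\St$. Let $\Sigma^{(2)}\subset\Sigma^{(3)}\subset\Sigma^{(4)}$ be the subrepresentations of $\Sigma_2$ with constituents
\[
\{C_{2,1},v_2\},\qquad\{C_{2,1},v_2,\widetilde C_{2,2},C_{2,3}\},\qquad\{C_{2,1},v_2,\widetilde C_{2,2},C_{2,3},v_1\}.
\]

\subsection{Parabolic inductions}

For $Y\in\{\hSt_2,\pi\}$ put $M_Y=(\Ind_{\ov P}^GY)^\an$, an object of $\cC$. The representation $\Ind_{\ov P}^G\pi$ has a filtration with successive quotients
\begin{equation}\label{filtration}
\widehat v_1,\quad\hSt,\quad1,\quad\widehat v_2,\quad J.
\end{equation}
The first two make up $\Ind_{\ov P}^G\hSt_2$ and the first four make up $\Ind_{\ov P}^G\pi^-$. So $\St$ occurs once in $M_Y$. Let $Q_Y$ be the unique quotient of $M_Y$ with socle $\St$.

Given $e\in\cE_Y$, induce it to $G$, take locally analytic vectors, pull back to $v_1\subset M_{\hSt_2}$, and push out to $Q_Y$. This defines a linear map
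\[
\theta_Y:\cE_Y\longrightarrow\Ext^1_G(v_1,M_Y)\longrightarrow\Ext^1_G(v_1,Q_Y).
\]

\begin{proposition}\label{induction}
\textup{(1)} Neither $1$ nor $v_1$ is a constituent of $Q_Y$.

\textup{(2)} The map $\theta_Y$ is surjective. Its target has dimension at most $2$ if $Y=\hSt_2$, and at most $3$ if $Y=\pi$.
\end{proposition}

\begin{proof}
(1) The subrepresentation $\widehat v_1^{\,\an}$ maps to zero in $Q_Y$. So $v_1$ does not occur, and the image $Q'$ of $M_{\hSt_2}$ is a quotient of $\St^\an$. Lemma \ref{table} gives $\Ext^1_G(1,Q')=0$. If the constituent $1$ of \eqref{filtration} survived in $Q_\pi$, it would therefore lie in the socle.

(2) We first show that $\cE_Y\to\Ext^1_G(v_1,M_Y)$ is injective. If $e$ is in the kernel, the inclusion $v_1\subset\Ind_{\ov P}^G\hSt_2$ lifts to $\Ind_{\ov P}^GY_e$. Evaluating at $1\in G$ gives an $L$-map $(v_1)_{\ov N_P}\to Y_e$ whose composite to $\hSt_2$ is nonzero. This Jacquet module is the direct sum of $\St_2$ and a character that is nontrivial on the centre. We thus obtain a section of $e$ over $\St_2$. It extends to the universal completion $\hSt_2$, so $e=0$.

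For $Z\in\cC$, let $b(Z)$ be the sum of $\dim\Ext^1_G(v_1,C)$ over the constituents $C$ of $Z$. It bounds $\dim\Ext^1_G(v_1,Z)$. By Lemma \ref{table}, $b(M_{\hSt_2})\le2$ and $b(M_\pi)\le4$. Hence $\dim\cE_Y\ge b(M_Y)$ by Lemma \ref{ell}(2). Put $K=\Ker(M_Y\to Q_Y)$. Then $\dim\Ker\theta_Y\le b(K)$, so $\theta_Y$ has rank at least $b(M_Y)-b(K)=b(Q_Y)$ and is surjective. Finally $b(Q_\pi)\le3$ by (1).
\end{proof}

By (1), $\Ext^1_G(v_1,Z)$ is a subspace of $\Ext^1_G(v_1,Q_Y)$ for every subrepresentation $Z\subseteq Q_Y$. We put
\[
\cL_Y(r)=\theta_Y(\Ker\ell_{r,Y})\subseteq\Ext^1_G(v_1,Q_Y).
\]
This subspace has codimension at most one, and its definition is purely local. It plays the role of the space $\cL_{\rm aut}$ of \cite[\S3.3]{BD}.

\section{Ordinary part functor}\label{ord}

Here we collect what we need about Emerton's functor \cite{Em2}.

Let $R=MN_R$ be a standard parabolic subgroup of $G$ or of $L$, and let $Y$ be a Banach representation of that group. Then $\Ord_RY\subseteq Y^{N_R^0}$ is a Banach representation of $M$, for an action extending the operators $h_t$. For a Banach representation $Z$ of $M$ we have $\Ord_R\Ind_{\ov R}Z=Z$. The map $\Phi\mapsto(z\mapsto\Phi(\phi_z))$ is a bijection
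\begin{equation}\label{adjunction}
\Hom(\Ind_{\ov R}Z,Y)\xrightarrow{\ \sim\ }\Hom_M(Z,\Ord_RY);
\end{equation}
see \cite[Thm.~3.4.8, Cor.~4.3.5, Thm.~4.4.6]{Em2}.

Let $t$ be central in $M$ and strictly contract $N_R^0$. Then $(Y^0/\varpi^m)^{N_R^0}$ is a union of finite $h_t$-stable modules, namely the invariants of open subgroups with an Iwahori decomposition. So $h_t^{n!}$ converges pointwise on $Y^{N_R^0}$ to a projector, whose image is $\Ord_RY$. This projector is functorial and commutes with $M(\Z_p)$.

For a compact group $K$, call $Y$ \emph{$K$-injective} if it is a $K$-equivariant topological direct summand of the space $C(K,\cB)$ of continuous functions, for some Banach space $\cB$. Closed subspaces of Banach spaces over $E$ have complements. So by Frobenius reciprocity every closed $K$-embedding of such a $Y$ has a $K$-equivariant retraction.

\begin{lemma}[{compare \cite[\S4.2]{BD}}]\label{injective}
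If $Y$ is $\PGL_3(\Z_p)$-injective, then $\Ord_PY$ is $\GL_2(\Z_p)$-injective.
\end{lemma}

\begin{proof}
Put $K=\PGL_3(\Z_p)$. By the projector above, $\Ord_PY$ is a $\GL_2(\Z_p)$-summand of $C(K/N_P^0,\cB)$. As a $\GL_2(\Z_p)$-space, $K/N_P^0$ is isomorphic to $K/P(\Z_p)\times\GL_2(\Z_p)$.
\end{proof}

\begin{proposition}[Emerton, Hauseux]\label{hauseux}
We have $\Ext^1_G(J,Z)=0$ for $Z\in\{1,\widehat v_1,\hSt\}$. The spaces $\Ext^1_G(J,\widehat v_2)$ and $\Ext^1_L(I,1)$ have dimension at most one. Moreover $\Ord_P\hSt=\hSt_2$.
\end{proposition}

\begin{proof}
The assertions on $\Ext^1$ are special cases of \cite{Ha2}. We recall how they are obtained. The dimensions are bounded by those modulo $\varpi$ \cite[App.~B]{Ha1}. Modulo $\varpi$ one has Emerton's exact sequence
\[
\Ext^1_T(\ov\kappa,\Ord_B\ov Z)\to\Ext^1_G(\ov J,\ov Z)\to\Hom_T(\ov\kappa,H^1\!\Ord_B\ov Z).
\]
By \cite[\S2.3]{Ha2}, the pair $(\Ord_B\ov Z,H^1\!\Ord_B\ov Z)$ is $(1,0)$ for $Z=\hSt$, is $(0,0)$ for $Z=1$, and is $(0,\omega^{-1}\circ\alpha_i)$ for $Z=\widehat v_i$, where $\alpha_1,\alpha_2$ are the simple roots. The character $\ov\kappa=\omega^{-1}\circ\alpha_2$ differs from $1$ and from $\omega^{-1}\circ\alpha_1$. For the group $L$, the trivial representation plays the role of $\widehat v_2$.

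The open Bruhat cell identifies $\hSt|_P$ with the space of continuous functions $N_P\to\hSt_2$ that vanish at infinity. So the last assertion is \cite[Prop.~4.2.7]{Em2}.
\end{proof}

\section{Automorphic and $P$-ordinary automorphic representations}

This section states the global input and proves the upper bound (i) of the introduction.

\subsection{Global setup}\label{setup}

Assume the hypotheses of Theorem \ref{intro}. Since $N^2\ne0$, the Frobenius slopes of $\rho_\twp$ are consecutive, so its Newton and Hodge polygons agree. Hence $\rho_\twp=r\otimes\chi$, with $r$ as in \S\ref{forms} and $\chi$ a unitary locally algebraic character.

Let $\cS^{\rm all}$ be the space of invariants of the centre of $\GL_3(\Q_p)$ in $\widehat S\otimes\chi^{-1}\circ\det$. Let $\cS$ be its localization at $\ov\rho$, which is a direct summand. Both are Banach representations of $G$. Let $\bT$ be the completed Hecke algebra of $\widehat S$ localized at $\ov\rho$, and $\fm\subset\bT[1/p]$ the maximal ideal given by $\rho$. Put
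\[
V=\cS[\fm],\qquad H=\Hom_G(\St,V),\qquad d=\dim H.
\]
We use four standard facts.

\begin{enumerate}
\item[(G1)] $\cS^{\rm all}$ is a finite sum $\bigoplus_j\Ind_{\Gamma_j}^GW_j$, where the $\Gamma_j\subset G$ are discrete and cocompact and the $W_j$ are finite-dimensional. In particular $\cS$ is $\PGL_3(\Z_p)$-injective. The transposed Hecke operators preserve the span $\mathcal D$ of the evaluation functionals $f\mapsto\langle w,f(g)\rangle$, for $g\in G$ and $w\in W_j^*$.

\item[(G2)] $\bT$ is a complete noetherian local $\co$-algebra. There is a continuous $r_\bT:\Gal\to\GL_3(\bT)$ whose specialization $r_x$ at a point $x$ is the Galois representation of $x$, restricted to $\twp$ and twisted by $\chi^{-1}$. Its specialization at $\fm$ is $r$.

\item[(G3)] $\cS^\lalg\otimes\ov\Q_p$ is a direct sum of representations $\sigma\otimes L(\lambda)$, with $\sigma$ smooth irreducible and $L(\lambda)$ algebraic of highest weight $\lambda$. On each of them $\bT$ acts by a character $x$. The representation $r_x$ is de Rham with weights $(\lambda_1,\lambda_2-1,\lambda_3-2)$ and corresponds to $\sigma$ under the local Langlands correspondence. The normalization is such that an irreducible $(\Ind_{\ov B}^G\eta_1\otimes\eta_2\otimes\eta_3)^\infty$ corresponds to $\eta_1\oplus\eta_2|\cdot|^{-1}\oplus\eta_3|\cdot|^{-2}$.

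\item[(G4)] Suppose that $V^\an$ has a nonzero $N(\Z_p)$-fixed vector on which the $h_t$ act by a character $\delta=\delta_1\otimes\delta_2\otimes\delta_3$ of $T$. Then $r$ has a triangulation whose parameter differs from $(\delta_1,\delta_2\varepsilon^{-1},\delta_3\varepsilon^{-2})$ by algebraic characters.
\end{enumerate}

Fact (G1) comes from the finiteness of class numbers; the $\Gamma_j$ are the images in $G$ of $\wp$-arithmetic subgroups of $\mathbf G(F^+)$. Fact (G2) uses the absolute irreducibility of $\ov\rho$; see \cite[Prop.~3.4.4]{CHT} and \cite[Prop.~6.7]{Th}. Fact (G3) is classical local-global compatibility \cite{Ro,Ca}. It also holds before taking invariants under the centre. It shows that $\widehat S[\fm_\rho]^\lalg$ is a multiple of $\St\otimes\chi\circ\det$, so that
\begin{equation}\label{lalg}
V^\lalg=\St\otimes H,\qquad 0<d<\infty.
\end{equation}
For (G4), such a vector gives a point of the eigenvariety of $\mathbf G$ at $\wp$ \cite{Ch1,Em1,Lo}, and one applies \cite[Thm.~6.3.13]{KPX}.

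From now on we use only (G1)--(G4) and the hypotheses on $r$ and on the reduction $\ov r$ of $r_\bT$. All of these are preserved if one twists the action of $G$ by the outer automorphism that preserves $B$ and $T$, and replaces $r_\bT$ by $r_\bT^*(-2)$. This operation exchanges the indices $1$ and $2$, and the roles of $r_{12}$ and $r_{23}$. We refer to it as \emph{symmetry}.

\subsection{Nonsmooth constituents}\label{nonsmooth}

\begin{lemma}\label{socle}
The only irreducible object of $\cC$ that embeds in $V$ is $\St$.
\end{lemma}

\begin{proof}
For smooth objects this is \eqref{lalg}. An embedding of $F(w,\sigma)$ with $w\ne1$ gives an eigenvector as in (G4), with $\delta=\delta_w\eta$ and $\eta$ smooth. Since $N^2\ne0$, the representation $r$ has only one triangulation, of parameter $(1,\varepsilon^{-1},\varepsilon^{-2})$. Hence $\eta=1$. But $\delta_w(t)\notin\co$ for $t=\mathrm{diag}(p^2,p,1)$, whereas $h_t$ preserves the unit ball.
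\end{proof}

We use the following result of Kohlhaase and Schraen \cite[Thm.~2.5 and \S3]{KS}; see also \cite[\S2]{SW}. Let $\delta$ be a locally analytic character of $T$. There are a compact open subgroup $K\subset G$, a continuous representation $\mathcal W$ of $K$ on a Banach space, and commuting $G$-endomorphisms $u_1,u_2$ of $\text{c-Ind}_K^G\mathcal W$ with two properties:
\begin{itemize}
\item the Koszul complex of $(u_1-1,u_2-1)$ is a resolution of $(\Ind_{\ov B}^G\delta)^\an$;
\item $u_1u_2$ is given on $\mathcal W$ by a finite sum of $G$-translates of compact operators.
\end{itemize}

\begin{proposition}\label{automatic}
For $Y\in\cC$, the space $\Hom_G(Y,\cS)$ is finite-dimensional. If $Y'\subseteq Y$ and $Y/Y'$ has no smooth constituent, then $\Hom_G(Y,V)\to\Hom_G(Y',V)$ is bijective.
\end{proposition}

\begin{proof}
Consider the homology of abstract groups
\[
\cH_n(Y)=H_n(G,\mathcal D\otimes Y)=\bigoplus_jH_n(\Gamma_j,W_j^*\otimes Y).
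\]
This is a homological functor with values in modules over the abstract Hecke algebra. We also write $\fm$ for the ideal of that algebra given by $\rho$.

Suppose that $\cH_0(Y)$ is finite-dimensional. Each $\Gamma_j$ is finitely generated. So by the open mapping theorem the kernel of $W_j^*\otimes Y\to H_0(\Gamma_j,W_j^*\otimes Y)$ is closed, and every $\Gamma_j$-map $Y\to W_j$ is continuous. Frobenius reciprocity then gives
\begin{equation}\label{dual}
\Hom_G(Y,\cS^{\rm all})=\cH_0(Y)^*,\qquad\Hom_G(Y,V)=(\cH_0(Y)/\fm)^*.
\end{equation}
It therefore suffices to prove, for every irreducible $C\in\cC$ and every $n$, that $\cH_n(C)$ is finite-dimensional and that $\cH_n(C)_\fm=0$ if $C$ is not smooth.

First take $Y=(\Ind_{\ov B}^G\delta_w\eta)^\an$. Each $\Gamma_j$ acts on $G/K$ with finitely many orbits and finite stabilizers. So $\cH_n(\text{c-Ind}_K^G\mathcal W)$ is zero for $n>0$, and for $n=0$ it is a Banach space $\cB$ on which $u_1u_2$ is compact. Hence $\cH_\bullet(Y)$ is the Koszul homology of $(u_1-1,u_2-1)$ on $\cB$. By Riesz theory we may replace $\cB$ by the finite-dimensional summand on which $u_1u_2-1$ is nilpotent. Thus all $\cH_n(Y)$ are finite-dimensional, and all $\cH_n(Y)_\fm$ vanish as soon as $\cH_0(Y)_\fm$ does. For $w\ne1$ this is the case, by \eqref{dual} and Lemma \ref{socle}.

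By \S\ref{OS}(a) and descending induction on $w$, the same conclusions hold for the representations $F(w,(\Ind\eta)^\infty)$. An irreducible $C=F(w,\sigma)$ is a quotient of one of these, with a kernel $C'$ whose constituents have the same $w$. The exact sequence
\[
\cH_n\big(F(w,(\Ind\eta)^\infty)\big)\to\cH_n(C)\to\cH_{n-1}(C')
\]
now gives the claim by induction on $n$.
\end{proof}

\subsection{The $P$-ordinary part}

Put $X=\Ord_P\cS$, so that $X[\fm]=\Ord_PV$. It is $\GL_2(\Z_p)$-injective by Lemma \ref{injective}. If $Y$ has finite length with constituents among $1,\hSt_2,I$, then
\begin{equation}\label{finite}
\dim\Hom_L(Y,X)<\infty,
\end{equation}
by \eqref{adjunction} and Proposition \ref{automatic}.

Let $\lambda$ be a dominant weight of $G$ and put $L_P(\lambda)=L(\lambda)^{N_P}$. Write $\cS_\lambda\otimes L(\lambda)\subset\cS$ and $X_\lambda\otimes L_P(\lambda)\subset X$ for the spaces of locally algebraic vectors of weight $\lambda$. Here $\cS_\lambda$ and $X_\lambda$ are smooth. Let $\delta_P$ be the modulus character.

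\begin{lemma}\label{jacquet}
\textup{(1)} There is a $\bT[L]$-embedding $X_\lambda\hookrightarrow(\cS_\lambda)_{N_P}\otimes\delta_P^{-1}$.

\textup{(2)} The $\bT[1/p]$-module $X^\sm$ is semisimple, $X^\sm[\fm]=\St_2\otimes H$, and \eqref{adjunction} identifies $\Hom_L(\hSt_2,X[\fm])$ with $H$.

\textup{(3)} We have $\Hom_L(1,X[\fm])=\Hom_L(I,X[\fm])=0$.
\end{lemma}

\begin{proof}
(1) For $y\in X_\lambda\otimes L_P(\lambda)$, the function $\phi_y$ lies in $(\Ind_{\ov P}^GX_\lambda)^\infty\otimes L(\lambda)\subset\Ind_{\ov P}^GX$. It maps to $y$ under the adjunction map to $\cS$. Hence $X_\lambda\subseteq\cS_\lambda^{N_P^0}$. The projection $\cS_\lambda^{N_P^0}\to(\cS_\lambda)_{N_P}\otimes\delta_P^{-1}$ carries $h_t$ to $t$. A vector in its kernel is killed by a power of $h_t$ for $t=\mathrm{diag}(p,1,1)$, and this operator is invertible on $X$.

(2) Take $\lambda=0$ in (1). By (G3) and \eqref{lalg} we get the semisimplicity, and an embedding of $X^\sm[\fm]$ in $\St_{N_P}\otimes\delta_P^{-1}\otimes H=\St_2\otimes H$. Conversely, $\St$ is a quotient of $(\Ind_{\ov P}^G\St_2)^\infty$. So $f\in H$ gives a map $y\mapsto f(\phi_y)$ on $\St_2$, which is nonzero if $f$ is. Its image is fixed by the operator $h_t$ just used, so it lies in $X[\fm]$. The map extends uniquely to $\hSt_2$.

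(3) The first vanishing follows from (2). For the second, $\Hom_L(I,X[\fm])=\Hom_G(J,V)$, which is zero by Lemma \ref{socle}.
\end{proof}

\begin{proposition}\label{bound}
For $Z\in\{\hSt_2,\pi^+\}$ we have $\dim\Ext^1_L(Z,X)[\fm]\le d$.
\end{proposition}

\begin{proof}
Every extension by $X$ splits over $\GL_2(\Z_p)$, so it remains exact on smooth vectors. For $\tau\in\{1,\St_2\}$, with universal completion $\widehat\tau$, we thus get a $\bT$-linear map
\[
\Ext^1_L(\widehat\tau,X)\longrightarrow\Ext^1_{L,\sm}(\tau,X^\sm)
\]
to the smooth extension group. It is injective, because a section over $\tau$ extends to $\widehat\tau$. By Lemma \ref{jacquet}(2), the $\fm$-torsion of its target is $\Ext^1_{L,\sm}(\tau,\St_2)\otimes H$. This has dimension $d$ for both values of $\tau$ \cite{Da,Or}. (For $\tau=\St_2$ the nonsplit extension is the twist by $1+\epsilon\,\mathrm{val}\circ\det$.) This settles the case $Z=\hSt_2$.

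For $Z=\pi^+$, use the exact sequence
\[
\Ext^1_L(I,X)\to\Ext^1_L(\pi^+,X)\to\Ext^1_L(1,X).
\]
It suffices to show that the first term is finite-dimensional with zero localization at $\fm$. Let $O(Y)$ be the subspace of $\Ord_{B\cap L}Y$ on which $T(\Z_p)$ acts by $\kappa$. It is a finite-dimensional representation of $T$. We have $O(I)=\kappa$, and $O$ is exact on sequences that split over $\GL_2(\Z_p)$. So $O$ induces a $\bT$-linear map $\Ext^1_L(I,X)\to\Ext^1_T(\kappa,O(X))$, which is injective by \eqref{adjunction}. By Lemma \ref{jacquet}(3), $\kappa$ does not occur in $O(X)_\fm$. Hence $\Ext^1_T(\kappa,O(X))_\fm=0$.
\end{proof}

\begin{proposition}\label{dense}
There is a dense $\bT[L]$-stable subspace $X^{\rm cl}\subset X$ such that $X^{\rm cl}\otimes\ov\Q_p$ is a sum of irreducible representations $Y$ with the following properties, over a finite extension of $E$.
\begin{itemize}
\item The algebra $\bT$ acts on $Y$ by a character $x$, and $r_x$ has a stable line $\chi_x$.
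\item The universal unitary completion $\widehat Y$ is residually finite, and $\bU(\widehat Y)$ is a quotient of $\Hom(r_x/\chi_x,\chi_x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\widetilde\omega$ be the Teichm\"uller character. The characters $1,\widetilde\omega,\widetilde\omega^{-1}$ are distinct because $p\ge5$. Let $\tau$ be the principal series of $\GL_2(\mathbb F_p)$ induced from $\widetilde\omega\otimes\widetilde\omega^{-1}$. Consider the dominant weights $\lambda=(-a-b,a,b)$ with $0\ge a\ge b$. Let $X^{\rm cl}$ be generated under $L$ by the $\tau\otimes L_P(\lambda)$-isotypic vectors for $\GL_2(\Z_p)$, for all these $\lambda$.

The matrix coefficients of these $L_P(\lambda)$ span the polynomials in the entries of $g^{-1}$, which are dense in $C(\GL_2(\Z_p),E)$. The matrix coefficients of $\tau$ have no common zero, so they generate the unit ideal of that ring. Hence the isotypic vectors in question span a dense subspace of $C(\GL_2(\Z_p),\cB)$. They therefore span a dense subspace of the direct summand $X$.

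The weight $\lambda$ part of $X^{\rm cl}$ is $X'_\lambda\otimes L_P(\lambda)$, where $X'_\lambda\subseteq X_\lambda$ lies in the Bernstein component of $\widetilde\omega\otimes\widetilde\omega^{-1}$. Apply Lemma \ref{jacquet}(1) and (G3). The Jacquet module of an irreducible $\sigma$ meets this component only if $\sigma$ is an irreducible principal series $(\Ind_{\ov B}^G\eta_1\otimes\eta_2\otimes\eta_3)^\infty$, with the $\eta_i$ restricting to $1,\widetilde\omega,\widetilde\omega^{-1}$ on $\Z_p^\times$. The corresponding summand of $\sigma_{N_P}\otimes\delta_P^{-1}$ is then the irreducible $(\Ind_{\ov B\cap L}^L\eta_2\otimes\eta_3)^\infty$. So $X^{\rm cl}\otimes\ov\Q_p$ is a sum of representations
\[
Y=(\Ind_{\ov B\cap L}^L\eta_2\otimes\eta_3)^\infty\otimes L_P(\lambda),
\]
each with a Hecke character $x$ for which $r_x$ is described by (G3).

The centre of $L$ acts on $Y$ by the inverse of $\chi_x:z\mapsto\eta_1(z)z^{\lambda_1}$. So $\chi_x$ is unitary, that is, $\mathrm{val}\,\eta_1(p)=-\lambda_1$. In the filtered module of $r_x$ we have $N=0$, and the line on which the Weil group acts by $\eta_1$ is a subobject. Its Newton number $-\lambda_1$ is the smallest jump of the Hodge filtration. This line is therefore weakly admissible, and $\chi_x\subset r_x$.

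Now $\varrho=(r_x/\chi_x)(1)$ has weights $(a,b-1)$ and Weil-Deligne representation $\eta_2\oplus\eta_3|\cdot|^{-1}$. By Theorem \ref{gl2}(1), $\widehat Y$ is residually finite and $\bV(\iota^*\widehat Y)\subseteq\varrho\otimes\chi_x^{-1}$. Dualizing gives the last assertion.
\end{proof}

\section{$\cL$-invariants and local-global compatibility}

In this section we prove assertion (ii) of the introduction, compare codimensions, and deduce Theorem \ref{intro}.

\subsection{The Galois action on the ordinary part}\label{galois}

Let $\bT_P$ be the image of $\bT$ in $\End(X)$. Choose $g_0\in\Gal$ such that $\omega(g_0)$ generates $\mathbb F_p^\times$. Since $p\ge5$, the eigenvalues $1,\omega(g_0)^{-1},\omega(g_0)^{-2}$ of $\ov r(g_0)$ are distinct. So $r_\bT$ has a corresponding basis $b_1,b_2,b_3$ of eigenvectors of $g_0$.

A stable line in a specialization $r_x$ is spanned by one of the $b_i$, and it reduces to a stable line of $\ov r$. By hypothesis $\ov r$ is uniserial, so $i=1$. By Proposition \ref{dense}, the $(2,1)$ and $(3,1)$ entries of $r_\bT$ thus kill $X^{\rm cl}$, and hence kill $X$. So $\bT_Pb_1$ is stable in $r_{\bT_P}=r_\bT\otimes\bT_P$. We obtain an exact sequence
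\begin{equation}\label{family}
0\to\cU\to\Hom(r_{\bT_P},\bT_Pb_1)\to\bT_P\to0,\qquad\cU=\Hom(r_{\bT_P}/\bT_Pb_1,\bT_Pb_1),
\end{equation}
with trivial Galois action on the quotient. At $\fm$ it specializes to $0\to U\to r^*\to E\to0$. In particular \emph{$[r]$ is in the image of $H^1(\cU)\to H^1(U)$}.

Let $\cA$ be the image of the group algebra $\bT[\Gal]$ in $\End(\cU)$.

\begin{lemma}\label{projective}
The $\cA$-module $\cU$ is projective.
\end{lemma}

\begin{proof}
The reduction of $\cU$ is a nonsplit extension of $\omega$ by $\omega^2$. Let $u\in\cU$ send $b_2$ to $b_1$ and $b_3$ to $0$. Its reduction is not in the subobject $\omega^2$, so $\cA u=\cU$ by Nakayama's lemma. The projector $e$ onto the $g_0$-eigenline $\bT_Pu$ is a polynomial in $g_0$, so $e\in\cA$. The surjection $\cA e\to\cU$, $a\mapsto au$, is injective because $e\cU=\bT_Pu$.
\end{proof}

\begin{proposition}\label{relation}
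Let $Y\subset X$ be a closed, $\bT$-stable and residually finite subrepresentation. Then $\bT[\Gal]$ acts on $\bU(Y)$ through $\cA$.
\end{proposition}

\begin{proof}
Let $a\in\bT[\Gal]$ kill $\cU$. Suppose first that $Y_1$ is the closure of a finitely generated $\bT[1/p][L]$-submodule of $X^{\rm cl}$. After a finite extension of scalars, $Y_1$ is a quotient of a finite sum of completions $\widehat Y$ as in Proposition \ref{dense}. Each $\bU(\widehat Y)$ is a quotient of a specialization of $\cU$. So $Y_1$ is residually finite and $a$ kills $\bU(Y_1)$.

Now let $X^0$ be a $\bT[L]$-stable unit ball, and put $Y^0=Y\cap X^0$ and $Y_1^0=Y_1\cap X^0$. For each $n$, the subrepresentation $Y^0/\varpi^n$ of $X^0/\varpi^n$ is finitely generated. By density it is contained in $Y_1^0/\varpi^n$ for some $Y_1$ as above. Then $\bU(Y^0)/\varpi^n$ is a $\bT[\Gal]$-quotient of $\bU(Y_1^0)/\varpi^n$, so it is killed by $a$. Since $n$ is arbitrary, $a$ kills $\bU(Y)$.
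\end{proof}

\begin{corollary}\label{lifting}
Let $Y\in\{\hSt_2,\pi\}$, $Z\in\{\hSt_2,\pi^+\}$ and $c\in\Ext^1_L(Z,Y)\otimes H$. Suppose that an embedding $Y\otimes H\to X[\fm]$ extends to a map $\Phi:(Y\otimes H)_c\to X$. Then for every $\xi\in H^*$, the map $\cU\to U\to\bU(Y)$ lifts to a continuous Galois-equivariant map $\cU\to\bU(Y_{\xi(c)})$. If $\Phi$ takes values in $X[\fm]$, then $U\to\bU(Y)$ itself lifts.
\end{corollary}

\begin{proof}
Let $Y'\subset X$ be the sum of the images of the maps $s\Phi$, for $s\in\bT$. By \eqref{finite} finitely many $s$ suffice, so $Y'$ is closed and residually finite. The map $\bU(Y')\to\bU(Y\otimes H)=\bU(Y)\otimes H^*$ is a surjection of $\cA$-modules, by Proposition \ref{relation}. By Lemma \ref{projective}, the $\cA$-linear map $\cU\to\bU(Y)\otimes\xi$ lifts to $\bU(Y')$. The lift is continuous, since $\bT$ acts on $\bU(Y')$ through a finite $\co$-algebra. It factors through $U=\cU[1/p]/\fm$ if $Y'\subseteq X[\fm]$.

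Compose it with $\bU(\Phi):\bU(Y')\to\bU((Y\otimes H)_c)$. The composite lands in the preimage of $\bU(Y)\otimes\xi$, which is $\bU(Y_{\xi(c)})$.
\end{proof}

\subsection{Simple and higher $\cL$-invariants}

\begin{theorem}\label{levi}
Let $f\in H=\Hom_L(\hSt_2,X[\fm])$.

\textup{(1)} The map $f$ extends uniquely to $\pi\to X[\fm]$.

\textup{(2)} For $Y\in\{\hSt_2,\pi\}$ and $e\in\Ker\ell_{r,Y}$, the resulting map $Y\to X[\fm]$ extends to $Y_e\to X$.
\end{theorem}

\begin{proof}
We apply the same argument to the two triples
\[
(Y,Z,\ell)=(\hSt_2,\pi^+,\ell'_r)\qquad\text{and}\qquad(Y,Z,\ell)=(\pi,\hSt_2,\ell_{r,\pi}).
\]
In each case we have an evaluation map $Y\otimes H\to X[\fm]$; in the second case it is provided by (1). It is injective, because it is injective on the socle $\hSt_2\otimes H$. Let $\mathcal K$ be the kernel of the push-out map
\[
\Ext^1_L(Z,Y)\otimes H\longrightarrow\Ext^1_L(Z,X)[\fm].
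\]
A class $c$ lies in $\mathcal K$ exactly when the evaluation map extends to some $\Phi:(Y\otimes H)_c\to X$. By Proposition \ref{bound}, $\mathcal K$ has codimension at most $d$. By Lemma \ref{ell}, $\Ker\ell\otimes H$ has codimension exactly $d$. So once we show that
\begin{equation}\label{inclusion}
\ell(\xi(c))=0\qquad\text{for all }c\in\mathcal K\text{ and }\xi\in H^*,
\end{equation}
it follows that $\mathcal K=\Ker\ell\otimes H$. This means that every $f$ extends along every class of $\Ker\ell$.

(1) By Lemma \ref{jacquet}(3), $\Hom_L(\pi^+,X)_\fm=0$. Using \eqref{finite}, replace $\Phi$ by its component in the generalized $\fm$-eigenspace. It still extends the evaluation map. For $s\in\fm$ the map $s\Phi$ factors through $\pi^+$, so it is zero. Thus $\Phi$ takes values in $X[\fm]$.

By Corollary \ref{lifting}, $U\to E(1)$ then lifts to $\bU(Y_{\xi(c)})$, which is an extension of $E(1)$ by $E(2)$. So the class of this extension is a multiple of $[U]$, which is \eqref{inclusion}. The class of $\pi$ lies in $\Ker\ell'_r$, so $f$ extends to $\pi\to X$. As above, the extension can be chosen with values in $X[\fm]$, and it is then unique.

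(2) Take $Y=\pi$. The class $[r]$ comes from $H^1(\cU)$ by \eqref{family}. By Corollary \ref{lifting} it therefore comes from $H^1(\bU(\pi_{\xi(c)}))$. So the connecting map to $H^2(E(1))$ kills it, which is \eqref{inclusion}. The case $Y=\hSt_2$ of (2) follows by pushing $e$ out to $\pi$.
\end{proof}

Let $0\ne f\in H$. By Theorem \ref{levi}(1) and \eqref{adjunction}, $f$ gives a map $\Ind_{\ov P}^GY\to V$ for $Y\in\{\hSt_2,\pi\}$. By Lemma \ref{socle}, this map induces an embedding $f_Y:Q_Y\hookrightarrow V$ extending $f$. The same lemma shows that a map to $V$ from an object $Z\supseteq\St$ of $\cC$ is determined by its restriction to $\St$, provided that $\St$ occurs only once in $Z$. We use this uniqueness freely.

\begin{corollary}\label{hyperplane}
The embedding $f_Y$ extends along a class $c\in\Ext^1_G(v_1,Q_Y)$ to a map into $V$ if and only if $c\in\cL_Y(r)$. Moreover
\[
\Ext^1_G(v_1,Q_Y)=\cL_Y(r)\oplus\Ext^1_G(v_1,\St),\qquad\theta_Y^{-1}(\cL_Y(r))=\Ker\ell_{r,Y}.
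\]
\end{corollary}

\begin{proof}
Let $c=\theta_Y(e)$ with $e\in\Ker\ell_{r,Y}$. Theorem \ref{levi}(2) and \eqref{adjunction} give a map $\Ind_{\ov P}^GY_e\to\cS$, hence an extension $(Q_Y)_c\to\cS$ of $f_Y$. By Proposition \ref{automatic} we may take its component in the generalized $\fm$-eigenspace. That component takes values in $V$, because $\Hom_G(v_1,V)=0$.

The classes along which $f_Y$ extends form the kernel of the push-out to $\Ext^1_G(v_1,V^\an)$. We have just seen that this kernel contains $\cL_Y(r)$. By \eqref{lalg} it does not contain the line $\Ext^1_G(v_1,\St)$. Since $\theta_Y$ is surjective and $\Ker\ell_{r,Y}$ is a hyperplane, all the assertions follow.
\end{proof}

\subsection{Local-global compatibility for $\GL_3(\Q_p)$}

It remains to find the beginning of a member of Breuil's family inside $Q_\pi$.

\begin{proposition}\label{compare}
We have $Q_{\hSt_2}=\St^\an\subset Q_\pi$, and $\St^\an$ contains $S_1$ and $S_2$. There is a subrepresentation $A\subset Q_\pi$ with $A/\St\cong\Sigma^{(3)}$.
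\end{proposition}

\begin{proof}
Fix $0\ne f\in H$. Let $\widehat Q^-\subseteq\widehat Q\subseteq V$ be the images of $\Ind_{\ov P}^G\pi^-$ and $\Ind_{\ov P}^G\pi$. Thus $Q_\pi=\widehat Q^\an$.

(a) By Proposition \ref{induction}(1), the pieces $\widehat v_1$ and $1$ of \eqref{filtration} do not survive in $\widehat Q$. So the image of $\Ind_{\ov P}^G\hSt_2$ is $\hSt$. If $\widehat v_2$ did not survive either, then $\pi^-$ would embed in $\Ord_P\hSt=\hSt_2$, which is absurd. So $\widehat Q^-$ is an extension of $\widehat v_2$ by $\hSt$.

(b) The induced map $j:J\to V/\widehat Q^-$ is nonzero. Otherwise the kernel of $\Ind_{\ov P}^G\pi\to V$ would be an extension of $J$ by a representation with constituents $\widehat v_1$ and $1$. It would split by Proposition \ref{hauseux}, whereas $\Hom_G(J,\Ind_{\ov P}^G\pi)=\Hom_L(I,\pi)=0$.

Since $\Hom_G(J,V)=0$, the space $\Hom_G(J,V/\widehat Q^-)$ embeds in $\Ext^1_G(J,\widehat Q^-)$. This has dimension at most one by (a) and Proposition \ref{hauseux}. So $j$ spans $\Hom_G(J,V/\widehat Q^-)$.

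It follows that every map $C_{2,3}\to V/\widehat Q^-$ has image in $\widehat Q/\widehat Q^-$. Indeed, the image of $\phi_1$ is an eigenvector of the $h_t$ with unitary character $\kappa$, so it lies in $\Ord_B(V/\widehat Q^-)$. By \eqref{adjunction} it is a multiple of $j(\phi_1)$, and $C_{2,3}$ is irreducible.

(c) By Proposition \ref{automatic}, $f$ extends to an embedding $S_i\to V$. Its composite to $V/\hSt$ is zero by Lemma \ref{nonunitary}. So $S_i\subset\St^\an$.

(d) By (a), $(\widehat Q^-)^\an$ contains an extension of $v_2$ by $\St^\an$. Lemma \ref{table} gives $\Ext^1_G(v_2,\St^\an/S_2)=0$, so it contains an extension $A_0$ of $v_2$ by $S_2$. The quotient $A_0/\St$ is nonsplit, since otherwise $v_2$ would be a constituent of $V^\sm$. As $\dim\Ext^1_G(v_2,C_{2,1})\le1$, we get $A_0/\St\cong\Sigma^{(2)}$.

By Theorem \ref{breuil}, $A_0$ prolongs to an extension $A$ of $\Sigma^{(3)}$ by $\St$, which has socle $\St$. By Proposition \ref{automatic}, the inclusion $A_0\subset V$ extends to an embedding $A\to V$. The composite $A\to V/\widehat Q^-$ kills $A_0$, and then kills $\widetilde C_{2,2}$ by Lemma \ref{nonunitary}. So it factors through $C_{2,3}$, and $A\subset\widehat Q$ by (b).
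\end{proof}

\begin{corollary}\label{main}
Theorem \ref{intro} holds.
\end{corollary}

\begin{proof}
By \S\ref{setup}, $\chi$ is the only possible twisting character. It is determined by $\rho_\twp$, and also by $\St\otimes\chi\circ\det$. So it suffices to prove the assertions for $V$ and $r$.

\emph{Existence and bijectivity.} Take $A\subset Q_\pi$ as in Proposition \ref{compare}. By Theorem \ref{breuil}, its prolongations to extensions of $\Sigma^{(4)}$ by $\St$ form a torsor under $\Ext^1_G(v_1,\St)$. Viewed as extensions of $v_1$ by $A$, they form a coset of this line in $\Ext^1_G(v_1,A)\subseteq\Ext^1_G(v_1,Q_\pi)$. By Corollary \ref{hyperplane}, exactly one class $c_2$ in this coset lies in $\cL_\pi(r)$. Let $\Pi_2$ be the unique prolongation of $A_{c_2}$ to an extension of $\Sigma_2$ by $\St$.

Every $f\in H$ extends to $A_{c_2}$ by Corollary \ref{hyperplane}, and then to $\Pi_2$ by Proposition \ref{automatic}. Symmetry gives $\Pi_1$ with the same property. The amalgam $\Pi=\Pi_1\oplus_\St\Pi_2$ has socle $\St$, because it contains $S_1$ and $S_2$. So it is in Breuil's family. The map $\Hom_G(\Pi,V)\to H$ is surjective by construction, and injective by Lemma \ref{socle}.

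\emph{Uniqueness.} Let $\Pi'\subset V$ be in Breuil's family, and let $f$ be the embedding of its socle. Let $e,e'\in\Ext^1_G(\Sigma_i,\St)$ be the classes given by $\Pi$ and $\Pi'$. Rescale $e'$ so that they agree on $C_{i,1}$. Both are killed by the push-out $f_*$ to $V^\an$.

Suppose that $e\ne e'$. Take consecutive terms $\Sigma''\subset\Sigma'$ of a composition series of $\Sigma_i$ such that $e-e'$ vanishes on $\Sigma''$ but not on $\Sigma'$. Its restriction to $\Sigma'$ comes from a nonzero class $c\in\Ext^1_G(\Sigma'/\Sigma'',\St)$. By Theorem \ref{breuil}, $\Sigma'/\Sigma''$ is $v_1$ or $v_2$. Since $\Hom_G(\Sigma'',V)=0$, we get $f_*c=0$. So the nonsplit smooth extension $\St_c$ embeds in $V$, contradicting \eqref{lalg}. Hence $\Pi'\cong\Pi$.

\emph{$\Pi$ depends only on $r$.} Let $V'$ come from a second global situation with the same $r$. The pair $(Q_\pi,\cL_\pi(r))$ is the same for $V'$. So Corollary \ref{hyperplane} and Proposition \ref{automatic}, applied to $V'$, embed the same $A_{c_2}$ and $\Pi_2$ in $V'$. The same holds for $\Pi_1$. By uniqueness, $\Pi$ is also the member of Breuil's family contained in $V'$.

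\emph{$\Pi$ determines $r$.} Let $(V',r')$ come from a second global situation, and suppose that $\Pi$ embeds in $V'$. The subrepresentation of $\Pi_1$ with constituents $\St,C_{1,1},v_1$ gives a nonzero class
\[
c_1\in\Ext^1_G(v_1,S_1)\subseteq\Ext^1_G(v_1,\St^\an).
\]
By Corollary \ref{hyperplane} it lies in both $\cL_{\hSt_2}(r)$ and $\cL_{\hSt_2}(r')$. These spaces have dimension at most one by Proposition \ref{induction}(2), so they are equal. By Corollary \ref{hyperplane} and Lemma \ref{ell}(1), $r_{12}\cong r'_{12}$. By symmetry, $r_{23}\cong r'_{23}$. We may therefore use the same $U$, $\pi$ and $Q_\pi$ for $r$ and $r'$.

Now $\cL_\pi(r)$ and $\cL_\pi(r')$ have dimension at most two, and both contain $c_1$ and $c_2$. Let $Q^-\subset Q_\pi$ be the image of $(\Ind_{\ov P}^G\pi^-)^\an$. In $\Ext^1_G(v_1,Q_\pi/Q^-)$, the class $c_1$ maps to zero. The class $c_2$ maps to the push-out of the nonsplit extension of $v_1$ by $C_{2,3}$ in \eqref{shape}. This is nonzero, because $v_1$ does not occur in $Q_\pi$. So $c_1$ and $c_2$ are linearly independent, and $\cL_\pi(r)=\cL_\pi(r')$. By Corollary \ref{hyperplane} and Lemma \ref{ell}(1), $[r]$ and $[r']$ span the same line of $H^1(U)$. Hence $r\cong r'$.
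\end{proof}

\end{document}
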